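# A short proof of the attractor theorem for zero-sum replicator dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biggar and Shames proved that the replicator dynamic of a zero-sum game has a unique attractor, that it is global, and that it is the content of the unique sink component of the preference graph. We prove the whole theorem from two short lemmas, using only basic facts about ordinary differential equations and the minimax theorem. One argument covers symmetric and non-symmetric games, with ties allowed. It also gives an exponential rate of convergence and applies unchanged to zero-sum polymatrix games.

## 1. Previous results and what is new

The theorem is due to Biggar and Shames [1]. Theirs is the simplest complete proof known to me. It has three parts.

1. **Uniqueness of the sink.** For non-symmetric games this is imported from a structure theorem on preference graphs [3].
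2. **Attraction.** The probability of the sink is shown to increase. The non-symmetric case passes to the von Neumann symmetrisation and sums over all pairs of profiles with one in the sink and one outside. Incomparable pairs are split into three cases, and in the last case terms must be combined before their sign can be determined.
3. **Minimality.** This follows [2]. It rests on the theorem that there are no interior attractors or repellers, which comes from volume preservation [6, 7], and on attractor–repeller duality.

Later work has sought generality. Biggar and Papadimitriou [4] prove that, in any two-player game, the content of a *pseudoconvex* sink is an attractor. This is a condition on $2\times2$ subgames that includes the zero-sum case. Abbadi, Laraki and Mertikopoulos [5] extend the containment results of [2] to regularised learning and give a payoff condition sufficient for stability in general games.

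This paper replaces all three parts of the proof.

**Attraction.** Let $u,v$ be the two players' mixed strategies and $M$ the payoff matrix. The replicator equation gives $\frac{d}{dt}(u_iv_j)=u_iv_j\big((Mv)_i-(M^{T}u)_j\big)$. Adding and subtracting $M_{ij}$ turns this into

$$
\frac{d}{dt}(u_iv_j)=\sum_k u_iu_kv_j\,(M_{ij}-M_{kj})+\sum_l u_iv_jv_l\,(M_{il}-M_{ij}).
$$

Each term is a flow along one arc of the preference graph, in the direction of that arc. So probability cannot leave a sink. Incomparable pairs do not appear, and there are no cases to check (Lemma 1).

**Uniqueness of the sink** is then immediate, because two disjoint sets cannot both have probability tending to one.

**Minimality.** Volume preservation and duality are replaced by minimising one monomial over a compact set (Lemma 2).

Several ingredients are borrowed. The sink probability as a Lyapunov function is from [1], and identity (3) below, for pure $y$, is equivalent to the symmetrisation formula there. The order of the minimality argument (a vertex, then arcs, then faces) follows [2, 8]. The monomial in Lemma 2 is the classical relative-entropy Lyapunov function in multiplicative form; see [7]. The block notation is that of polymatrix replicators [9]. The resampling step in Lemma 1 is the usual proof of the Efron–Stein inequality [10] for indicator functions.

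## 2. Setting and statement

Let $S=S_1\sqcup\dots\sqcup S_N$, where $S_a$ is the finite nonempty strategy set of population $a$. The strategy space is $X=\prod_a\Delta(S_a)\subset\mathbb R^S$. Let $L$ be a real $S\times S$ matrix and put $W(y,x)=y^{T}Lx$. The *zero-sum assumption* is that $W(x,x)=0$ for all $x\in X$. Applying it at $x$, $y$ and $(x+y)/2$ gives

$$
W(y,x)=-W(x,y)\qquad(x,y\in X). \tag{1}
$$

The *replicator equation* is

$$
\dot x_s=x_s\Big((Lx)_s-\sum_{r\in S_a}x_r(Lx)_r\Big)\qquad(s\in S_a). \tag{2}
$$

It defines a flow $(\phi_t)_{t\in\mathbb R}$ on $X$. The flow preserves supports, since $x_s(t)$ is $x_s(0)$ times an exponential. Hence every *face* $F=\prod_a\Delta(T_a)$, with $\emptyset\ne T_a\subseteq S_a$, is invariant. We write $F^\circ$ for the relative interior of $F$, so that $F\setminus F^\circ$ is the union of the proper faces of $F$.

A *profile* $p$ is a choice of one strategy from each population. We identify it with the corresponding vertex of $X$. Two profiles are *comparable*, written $p\sim q$, if they differ in exactly one population. In that case $W(q,p)=(q-p)^{T}Lp$ is the gain from the deviation that turns $p$ into $q$. The *preference graph* has an arc $p\to q$ whenever $p\sim q$ and $W(q,p)\ge0$.

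A *sink* is a strongly connected component with no outgoing arc. As in any finite digraph, every nonempty set of nodes with no outgoing arc contains a sink.

The two settings of [1] are the following special cases.

* **Symmetric games:** $N=1$ and $L=M=-M^{T}$. Then (2) reads $\dot x_s=x_s(Mx)_s$, and $W(q,p)=M_{qp}$.
* **Non-symmetric games:** $N=2$ and $L=\begin{pmatrix}0&M\\-M^{T}&0\end{pmatrix}$, with $M$ arbitrary. Then (2) is the two-population replicator equation of $(M,-M^T)$, and the preference graph is its response graph.

For $x,y\in X$ write
$$x^y=\prod_{s:\,y_s>0}x_s^{\,y_s}.$$
In particular, $x^p$ is the probability of the profile $p$ when the populations draw independently from $x$. For a set $H$ of profiles, put

$$
V_H(x)=\sum_{p\in H}x^p,\qquad \operatorname{content}(H)=\{x\in X:V_H(x)=1\}.
$$

The content is the union of the faces whose vertices all lie in $H$. It is therefore compact and invariant.

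Let $d$ be Euclidean distance. As in [1], a nonempty compact set $A\subseteq X$ is *asymptotically stable* if it has an open neighbourhood $U$ in $X$ such that

$$
\lim_{t\to\infty}\ \sup_{x\in U}d(\phi_t(x),A)=0. \tag{AS}
$$

An *attracting set* is an invariant asymptotically stable set, and an *attractor* is a minimal attracting set. An attractor is *global* if every orbit in $X^\circ$ converges to it.

**Theorem.** *The preference graph has exactly one sink $H$. Its content is an attracting set that attracts every orbit in $X^\circ$, and it is contained in every asymptotically stable set. Consequently $\operatorname{content}(H)$ is the unique attractor, and it is global.*

Both halves of the proof use the identity

$$
\frac{d}{dt}\,x^y=x^y\,W(y,x)\qquad\text{for fixed }y\in X. \tag{3}
$$

If $x^y=0$, it remains zero along the orbit, so (3) holds. Otherwise (2) gives $\frac{d}{dt}\log x^y=W(y,x)-W(x,x)=W(y,x)$.

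## 3. Attraction and uniqueness of the sink

Let $H$ be any sink and write $V=V_H$. Let $B$ be the set of pairs $(p,q)$ with $p\in H$, $q\notin H$ and $p\sim q$. No arc leaves $H$, so $W(p,q)>0$ for every $(p,q)\in B$. Let $\delta>0$ be the least of these numbers, or $\delta=1$ if $B$ is empty.

**Lemma 1.** *Along every orbit, $\dot V\ge\delta V(1-V)$.*

*Proof.* For a profile $p$ and a strategy $s\in S$, let $p[s]$ be the profile obtained from $p$ by switching the population of $s$ to $s$. Checking one population at a time, we have
$$x-p=\sum_{s\in S}x_s\,(p[s]-p).$$
Apply the linear map $W(p,\cdot)$, which vanishes at $p$, to get $W(p,x)=\sum_s x_sW(p,p[s])$. By (3),

$$
\frac{d}{dt}\,x^p=\sum_{q\sim p}c_{pq}\,W(p,q), \tag{4}
$$

where $c_{pq}$ is the product of $x_s$ over the $N+1$ strategies $s$ used by $p$ or $q$. In particular, $c_{pq}=c_{qp}\ge0$.

Sum (4) over $p\in H$. The terms with $q\in H$ cancel in pairs by (1), leaving

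$$
\dot V=\sum_{(p,q)\in B}c_{pq}W(p,q)\ \ge\ \delta\sum_{(p,q)\in B}c_{pq}.
$$

To bound the last sum, draw a profile from $x$. Then redraw the strategies of populations $1,\dots,N$ in turn, independently from $x$. The first and last profiles are independent. So with probability $V(1-V)$ the first is in $H$ and the last is not, and in that event some step goes from $p$ to $q$ with $(p,q)\in B$.

For a given pair $p\sim q$, only one of the $N$ steps can go from $p$ to $q$, and it does so with probability $c_{pq}$. The union bound gives $V(1-V)\le\sum_{(p,q)\in B}c_{pq}$. ∎

Where $V>0$, the lemma says that $\frac{d}{dt}(1/V-1)\le-\delta\,(1/V-1)$. Hence

$$
1-V(\phi_t(x))\ \le\ e^{-\delta t}\,\frac{1-V(x)}{V(x)}\qquad(t\ge0,\ V(x)>0). \tag{5}
$$

Thus $V\to1$ along every orbit in $X^\circ$, and $V\to1$ uniformly on the neighbourhood $\{V>1/2\}$ of $\operatorname{content}(H)$. By compactness, $V$ is bounded away from $1$ outside any open neighbourhood of $\operatorname{content}(H)$. So $\operatorname{content}(H)$ is an attracting set that attracts all of $X^\circ$.

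A second sink $H'$ would be disjoint from $H$, so that $V_H+V_{H'}\le1$. But both terms would tend to $1$ along an interior orbit. Hence the sink is unique.

## 4. Minimality

**Lemma 2.** *Let $F$ be a face that is not a vertex. Let $O\subseteq F^\circ$ be nonempty and open in $F$, and let $K\subseteq O$ be compact. Then some point of $O$ has a backward orbit that misses $K$, and some point of $O$ has a forward orbit that misses $K$.*

*Proof.* We may assume $K\neq\emptyset$. Von Neumann's minimax theorem [11] states that max–min equals min–max for a bilinear function on a product of two polytopes. Therefore

$$
\max_{y\in F}\min_{x\in F}W(y,x)=\min_{x\in F}\max_{y\in F}W(y,x)\ \ge\ \min_{x\in F}W(x,x)=0.
$$

Fix $y\in F$ with $W(y,x)\ge0$ for all $x\in F$. By (3), the function $f(x)=x^y$ is nondecreasing along orbits in $F$.

The function $f$ has no local minimum in $F^\circ$. Indeed, write $F=\prod_a\Delta(T_a)$. Some $T_a$ has at least two elements, so we can choose distinct $s,r\in T_a$ with $y_s>0$. At any $x\in F^\circ$, the second derivative of $\log f$ in the direction $e_s-e_r$ is $-y_s/x_s^2-y_r/x_r^2<0$.

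Hence, near a minimiser of $f$ on $K$, there is a point $x\in O$ with $f(x)<\min_Kf$. This inequality persists along the backward orbit of $x$, which therefore misses $K$.

Replacing $L$ by $-L$ preserves the zero-sum assumption and reverses time. This gives the forward statement. ∎

Now let $A$ be any asymptotically stable set, with $U$ as in (AS).

**Step 1: $A$ contains a vertex.** Let $F$ be a minimal face that meets $A$. Then $A\cap F$ is contained in $O=U\cap F^\circ$. The compact set $F\setminus O$ misses $A$, so for small $\varepsilon>0$ the compact set
$$K=\{x\in F:d(x,A)\le\varepsilon\}$$
lies in $O$. By (AS), every forward orbit from $O$ meets $K$. By Lemma 2, $F$ is a vertex.

**Step 2: $A$ contains $H$.** Suppose that $p\in A$ and that $p\to q$ is an arc. On the edge $x=(1-\theta)p+\theta q$ we have $\theta=x^q$, so (3) gives
$$\dot\theta=\theta(1-\theta)W(q,p)\ge0.$$
Let $\theta_0$ be the largest coordinate of a point of $A$ on this edge. If $\theta_0<1$, then $U$ contains a point of the edge with coordinate $\theta_1>\theta_0$. Its forward orbit stays in the compact segment $\theta\ge\theta_1$, which misses $A$. This contradicts (AS), so $q\in A$.

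The vertices in $A$ thus form a nonempty set with no outgoing arc. This set contains a sink, which must be $H$.

**Step 3: $A$ contains $\operatorname{content}(H)$.** Suppose not. Among the faces whose vertices all lie in $H$, take a minimal face $F$ not contained in $A$. By Step 2, $F$ is not a vertex. By minimality, all its proper faces lie in $A$. So Lemma 2 applies with
$$O=F\setminus A,\qquad K=F\setminus U.$$
It gives a point $x\notin A$ with $\phi_{-t}(x)\in U$ for all $t\ge0$. But then

$$
d(x,A)=d\big(\phi_t(\phi_{-t}(x)),A\big)\le\sup_{z\in U}d(\phi_t(z),A)\longrightarrow0,
$$

so $x\in A$, a contradiction.

This completes the proof of the theorem. ∎

## 5. What else the proof gives

**The basin and the rate.** The set $\{V_H=0\}$ is invariant because supports are preserved. With (5), this shows that the basin of the attractor is exactly $\{V_H>0\}$, and that the probability outside $H$ decays there at exponential rate at least $\delta$.

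If $H$ is not the set of all profiles, the constant in Lemma 1 is optimal: equality holds on the edge joining any pair $(p,q)\in B$ with $W(p,q)=\delta$. No rate is stated in [1], although for two players this one can also be extracted from the case analysis there.

**More players.** In a zero-sum polymatrix game, player $a$ receives $\sum_{b\ne a}(x^{(a)})^{T}M^{ab}x^{(b)}$, where $x^{(a)}$ is that player's mixed strategy, and the payoffs sum to zero at every pure profile. Let $L$ have off-diagonal blocks $M^{ab}$ and zero diagonal blocks. Then $W(x,x)$ is the expected total payoff, which is zero, and (2) is the game's replicator equation.

The theorem therefore applies. Every zero-sum polymatrix game has a unique sink, and its content is the unique attractor and is global. I have not seen this extension stated elsewhere.

## References

1. O. Biggar and I. Shames. The attractor of the replicator dynamic in zero-sum games. *ALT 2024*, PMLR 237, 161–178. arXiv:2302.00253.
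2. O. Biggar and I. Shames. The replicator dynamic, chain components and the response graph. *ALT 2023*. arXiv:2209.15230.
3. O. Biggar and I. Shames. The graph structure of two-player games. *Scientific Reports* 13 (2023).
4. O. Biggar and C. Papadimitriou. Sink equilibria and the attractors of learning in games. *ALT 2026*, PMLR 313. arXiv:2502.07975.
5. O. Abbadi, R. Laraki and P. Mertikopoulos. What preferences can—and cannot—predict in multi-agent online learning. arXiv:2608.13810 (2026).
6. I. Eshel and E. Akin. Coevolutionary instability of mixed Nash solutions. *Journal of Mathematical Biology* 18 (1983).
7. E. Akin and V. Losert. Evolutionary dynamics of zero-sum games. *Journal of Mathematical Biology* 20 (1984).
8. E.-V. Vlatakis-Gkaragkounis, L. Flokas, T. Lianeas, P. Mertikopoulos and G. Piliouras. No-regret learning and mixed Nash equilibria: they do not mix. *NeurIPS 2020*.
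9. H. N. Alishah, P. Duarte and T. Peixe. Conservative and dissipative polymatrix replicators. arXiv:1507.07823 (2015).
10. B. Efron and C. Stein. The jackknife estimate of variance. *Annals of Statistics* 9 (1981).
11. J. von Neumann. Zur Theorie der Gesellschaftsspiele. *Mathematische Annalen* 100 (1928).
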